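\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\qed}{\hfill $\Box$}
\title{On the prime factors and the number of\\ highly abundant numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent An integer $n$ is highly abundant if $\sigma(m)<\sigma(n)$ for all $m<n$. We show that the largest prime factor of such an $n$ is asymptotic to $\log n$ and that, with finitely many exceptions, it divides $n$ only once. Alaoglu and Erd\H os (1944) could prove the latter statement only under an unproved hypothesis on primes. We also show that up to $X$ there are at most $\exp((\log X)^{21/80+o(1)})$ highly abundant numbers, and at most that many sparsely totient numbers. For the latter, Masser and Shiu had the exponent $1/2$. If prime gaps are $O(p^{\eta})$ for every $\eta>0$, then $21/80$ can be replaced by $0$.
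\end{abstract}

\section{Introduction}
Let $\sigma(n)$ be the sum of the divisors of $n$ and $P(n)$ the largest prime factor of $n$. An integer $n$ is called {\it highly abundant} if $\sigma(m)<\sigma(n)$ for all $m<n$.

Alaoglu and Erd\H os \cite{AE} studied these numbers together with the superabundant numbers, at which $\sigma(n)/n$ attains a record. The exponents in a superabundant number are non-increasing, and they showed that $P(n)\sim\log n$ for these numbers. The exponents in a highly abundant number need not be monotone ($18$ is an example), and here they obtained only $P(n)\ll \log n\,(\log\log n)^3$. They needed a strong unproved hypothesis on the distribution of primes to show that $P(n)^2$ divides only finitely many highly abundant $n$, see \cite[p. 465]{AE} and \cite{OEIS}. One such $n$ is $12497284800$.

We settle both questions by means of the following result.
\begin{Thm}\label{shape}
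Fix an integer $j\ge1$ and $\delta>0$. Every sufficiently large highly abundant number $n$ satisfies
$$p^j\mid n\ \text{ for all primes }p\le(1-\delta)(j\log n)^{1/j},$$
$$p^j\nmid n\ \text{ for all primes }p\ge(1+\delta)(j\log n)^{1/j}.$$
\end{Thm}
The cases $j=1$ and $j=2$ give:
\begin{Thm}\label{largest}
As $n$ runs over the highly abundant numbers, $P(n)\sim\log n$. Only finitely many highly abundant numbers $n$ are divisible by $P(n)^2$.
\end{Thm}

Next we count. Let $H(X)$ be the number of highly abundant $n\le X$. An integer $n>1$ is called {\it sparsely totient} if $\varphi(m)>\varphi(n)$ for all $m>n$. Let $S(X)$ be the number of these up to $X$. Alaoglu and Erd\H os showed that $H(X)\gg(\log X)^2$. Masser and Shiu \cite{MS} introduced the sparsely totient numbers and proved that
$$\log S(X)\ll(\log X)^{1/2}.$$
Later work on these numbers, such as \cite{BH,DEP}, concerns their prime factors and the patterns they contain. We know of no improvement of this bound, nor of a better one for $H(X)$. It turns out that the exponent $1/2$ is far from the truth.
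\begin{Thm}\label{count}
There is an absolute constant $C$ such that both $\log H(X)$ and $\log S(X)$ are $O((\log X)^{21/80}(\log\log X)^C)$.
\end{Thm}
Let $p_1,p_2,\ldots$ be the consecutive primes. Only the possibility of large gaps between them prevents us from going further.
\begin{Thm}\label{cond}
For every $\alpha>0$ there is an $\eta>0$ with the following property. If $p_{k+1}-p_k\ll p_k^{\eta}$, then both $\log H(X)$ and $\log S(X)$ are $O((\log X)^{\alpha})$.
\end{Thm}
Thus Cram\'er's conjecture implies that both logarithms are $(\log X)^{o(1)}$. Theorems \ref{shape}--\ref{count} are unconditional. The true order of $H(X)$ and $S(X)$ is not determined here.

We compare $n$ with a nearby colossally abundant number or primorial. This is the method of `benefits' of Erd\H os and Nicolas, see \cite{EN}. Then we exchange prime factors of $n$ for other primes, as is done in \cite{AE} and \cite{MS}. The new point is to control the size of the resulting integer up to a relative error of any fixed negative power of $\log n$, at a negligible cost (Lemma \ref{tune}). Apart from the Prime Number Theorem, the only deep input is the result of Baker, Harman and Pintz \cite{BHP} that for all large $x$
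\begin{equation}\label{bhp}
\pi(x+x^{\theta})-\pi(x)\gg x^{\theta}/\log x,\qquad \theta=21/40.
\end{equation}

\section{Reduction to a list of defects}
We treat both kinds of numbers together and call them {\it records}. In the highly abundant case put
$$f(n)={\sigma(n)\over n},\qquad \iota=-1,\qquad g_j(x)=\log\Big(1+{1\over x+\cdots+x^j}\Big).$$
In the sparsely totient case put
$$f(n)={n\over\varphi(n)},\qquad \iota=1,\qquad g_1(x)=-\log\Big(1-{1\over x}\Big),\qquad g_j=0\ \ (j\ge2).$$
In both cases $\log f(n)=\sum g_j(p)$, where the sum is over all primes $p$ and $j\ge1$ with $p^j\mid n$. In particular $f(rm)\ge f(m)$. By definition, a record $n$ satisfies
\begin{equation}\label{rec}
\log{f(m)\over f(n)}<\Big|\log{m\over n}\Big|\qquad\text{whenever }\ \iota\log{m\over n}>0.
\end{equation}

If $g_j\ne0$, then for $x>1$ it is a power series in $1/x$ with leading term $x^{-j}$. Moreover, $\sqrt x\,g_j(x)$ is decreasing. In the totient case this is clear from the series. In the other case put $s=x+\cdots+x^j$, and note that $s/x$ is non-decreasing and that $\sqrt s\log(1+1/s)$ decreases for $s\ge1$.

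Arrange the pairs $(p,j)$ with $g_j(p)>0$ in decreasing order of $g_j(p)/\log p$, breaking ties arbitrarily. Let $N_i$ be the product of the primes in the first $i$ pairs. (One gets the colossally abundant numbers, respectively the primorials.) Given a record $n$, choose $i$ with $N_i\le n<N_{i+1}$ and put $N=N_i$. Let $\epsilon$ be the value of $g_j(p)/\log p$ at the $(i+1)$st pair. Define $x_j>1$ by
$$g_j(x_j)=\epsilon\log x_j,$$
except that $x_j=1$ if $g_j=0$. Put $y=x_1$. Then $p^j\mid N$ if $p<x_j$ and $p^j\nmid N$ if $p>x_j$. Also $1\le n/N<y$.

From now on $n$ is a large record, and asymptotic notation refers to $n\to\infty$. We have $\epsilon\sim1/(y\log y)$, and $x_j^j\ll y\log y$ uniformly for those $j$ with $x_j\ge3/2$. The Prime Number Theorem then gives $\log n\sim\log N\sim y$. In the highly abundant case $x_j^j\log x_j\sim y\log y$ for fixed $j$, and so
\begin{equation}\label{xj}
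x_j\sim(jy)^{1/j}\sim(j\log n)^{1/j}.
\end{equation}

We call $(p,j)$ a {\it defect} of $m$, of {\it level} $j$, if $p^j$ divides exactly one of $m$ and $N$. The {\it benefit} of $m$ is
\begin{equation}\label{ben}
B(m):=\epsilon\log{m\over N}-\log{f(m)\over f(N)}=\sum_{\text{defects of }m}|g_j(p)-\epsilon\log p|.
\end{equation}
If $g_j\neq0$, the monotonicity of $\sqrt x\,g_j(x)$ shows that $g_j(x)/(\epsilon\log x)$ is at most $\sqrt{x_j/x}$ for $x>x_j$, and at least $\sqrt{x_j/x}$ for $1<x<x_j$. Hence, for all $j$ and $x>1$,
\begin{equation}\label{cost}
|g_j(x)-\epsilon\log x|\ge{\epsilon\log x\over4}\min\Big(1,{|x-x_j|\over x_j}\Big).
\end{equation}

\begin{Lem}\label{crude}
We have $B(n)\ll1/y$.
\end{Lem}
{\it Proof}. Let $p$ be the largest prime below $y$, and put $M=N/p$. Choose a multiple $m$ of $M$ with $0<\iota(m-n)\le M$. Since $n\ge pM$, we have $\log(m/n)\ll1/y$. Also $f(m)\ge f(M)\ge f(N)e^{-g_1(p)}$. So (\ref{rec}) gives $\log(f(N)/f(n))\le O(1/y)$. Finally, $\epsilon\log(n/N)\le\epsilon\log y\ll1/y$. \qed

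\begin{Lem}\label{defects}
The defects $(p,j)$ of $n$ have the following properties.\\
{\rm 1)} For $0<\delta\le1$, only $O(\delta^{-1}\log y)$ of them satisfy $|p-x_j|\ge\delta x_j$.\\
{\rm 2)} Only $O(x_j^{1/2}\log y)$ of them have a given level $j$.\\
{\rm 3)} All of them satisfy $p\le y^{O(1)}$ and $j\ll\log y$.\\
{\rm 4)} For fixed $j_0\ge1$, only $O(y^{1/(2j_0+2)}(\log y)^3)$ of them have level above $j_0$.
\end{Lem}
{\it Proof}. By (\ref{ben}), (\ref{cost}) and Lemma \ref{crude},
$$\sum_{\text{defects of }n}\min\Big(1,{|p-x_j|\over x_j}\Big)\log p\ll\log y.$$
This gives part 1 and the bound for $p$ in part 3. For part 2 take $\delta=x_j^{-1/2}$, and count the remaining $p$ trivially. There is a $j_1\ll\log y$ such that $x_j<3/2$ for $j\ge j_1$. If $p^{j'}\mid n$, then every $(p,j)$ with $j_1\le j\le j'$ is a defect with $p-x_j\ge x_j/3$. So $j'\ll\log y$ by part 1. Part 4 follows from parts 2 and 3, since $x_j\ll(y\log y)^{1/(j_0+1)}$ for $j>j_0$. \qed\\

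For $n\le X$ there are $O(\log X)$ possibilities for $N$. So if, given $N$, every record $n\le X$ can be recovered from a list of at most $K$ integers of size $(\log X)^{O(1)}$, then the number of these records is at most $\exp(O(K\log\log X))$. Theorems \ref{count} and \ref{cond} will be proved by producing short lists.

\section{Adjusting a product of primes}
For a finite set $U$ and a function $\Phi$ we write $\Phi(U)=\sum_{x\in U}\Phi(x)$. A {\it cube} of dimension $d$ with {\it edges} $\delta_1,\ldots,\delta_d>0$ is a set of $2^d$ distinct integers $x+e_1\delta_1+\cdots+e_d\delta_d$ with $e_i\in\{0,1\}$. As in Prouhet's construction of equal power sums, we split it into two {\it halves} according to the parity of $\sum e_i$. If $U'$ is the half with $\sum e_i\equiv d\pmod 2$ and $U''$ is the other one, then
\begin{equation}\label{diff}
\Phi(U')-\Phi(U'')=\int_0^{\delta_1}\!\!\cdots\int_0^{\delta_d}\Phi^{(d)}(x+u_1+\cdots+u_d)\,du_d\cdots du_1.
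\end{equation}
The next lemma is the density form of Hilbert's cube lemma, due to Szemer\'edi \cite{Sz}, with control of the edges added.

\begin{Lem}\label{cube}
For each $d\ge1$ there is a $c=c(d)$ with the following property. Let $Z\ge2$, and let $T$ be a set of at least $w/Z$ integers in an interval of length $w$. Then for every integer $h$ with $1\le h\le w/Z^c$, the set $T$ contains a cube of dimension $d$ with all edges in $[h,hZ^c]$.
\end{Lem}
{\it Proof}. Suppose that $h\le w/(4Z)$. Join each element of $T$ to the next element of $T$ in its residue class modulo $h$, if there is one. This gives at least $|T|-h$ links, of total length at most $hw$. At most $w/(4Z)$ links are longer than $4Zh$. So at least $w/(2Z)$ links have length $ah$ with $1\le a\le4Z$. Hence there is a $\delta_1\in[h,4Zh]$ with $|T\cap(T-\delta_1)|\ge w/(8Z^2)$.

Repeat this with $T\cap(T-\delta_1)$, $8Z^2$, $2\delta_1$ in place of $T$, $Z$, $h$, and so on, for $d$ steps in all. This is possible if $c$ is large enough. The final set is non-empty, and any of its elements can serve as $x$. The $2^d$ points are distinct because $\delta_{i+1}\ge2\delta_i$. \qed

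\begin{Lem}\label{tune}
For integers $J\ge0$ and $D\ge1$ there is an integer $C_0=C_0(J,D)$ with the following property. Suppose that
$$z\ge C_0,\qquad Z\ge\log z,\qquad Z^{C_0}\le w\le z,\qquad w^{J+2}\ge z,$$
and let $T$ be a set of at least $w/Z$ integers in $[z,z+w]$. Put $\mu_i(x)=(x-z)^i$, and let $\lambda(x)$ be $\log x$ minus its Taylor polynomial of degree $J$ at $z$.

Then there is a set $U_0\subset T$ with $1\le|U_0|\le Z^{C_0}$ such that the following holds. For all real $t_1,\ldots,t_J,t$ with $|t_i|\le Zw^i$ and $|t|\le Z(w/z)^{J+1}$, there is a set $U\subset T$ with $|U|=|U_0|$ and
$$|\mu_i(U)-\mu_i(U_0)-t_i|\le Z^{C_0}\quad(1\le i\le J),\qquad|\lambda(U)-\lambda(U_0)-t|\le z^{-D}.$$
\end{Lem}
{\it Proof}. Constants depend on $J$ and $D$ only. Put $d_0=\max(J+1,D+1)$. Let $c$ be admissible in Lemma \ref{cube} for all $d\le d_0$, and put $Y=(2Z)^c$. Let $E=\lceil Z^{c'}\rceil$, where $c'$ is a sufficiently large constant, and let $C_0$ be large compared with $c'$.

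For each $d\le d_0$ and each power of two $h$ with $1\le h\le w/Y$, choose $2E^2$ cubes in $T$ of dimension $d$ with edges in $[h,hY]$. We say that they have {\it type} $(d,h)$. Altogether only $O(E^2\log z)$ points are needed, which is less than $w/(2Z)$. So by Lemma \ref{cube} all these cubes can be chosen disjoint. Let $U_0$ consist of the halves $U'$ of $E^2$ cubes of each type and the halves $U''$ of the other cubes. To {\it flip} a cube is to replace its chosen half by the other half. This preserves the cardinality.

We use the following greedy procedure. Suppose that we have some types, with numbers $\tau_1\ge\cdots\ge\tau_r$ attached to them, where $\tau_{\nu}\le E\tau_{\nu+1}$. Suppose that flipping a cube of the $\nu$th type changes the sum of $\Phi$ by an amount of modulus in $[\tau_\nu,E\tau_\nu]$, and that $E^2$ flips are available in either direction. Then any target change of modulus at most $E\tau_1$ can be achieved with an error less than $E\tau_r$, using flips in one direction only and without overshooting. Indeed, go through the types in order, and flip cubes of the $\nu$th type as long as the remaining distance is at least $E\tau_\nu$. This distance is at most $E^2\tau_\nu$ when we reach that type, so $E^2$ flips suffice.

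We first treat $\mu_1,\ldots,\mu_J$ in turn. For $\mu_i$ we use the types $(i,h)$, with $\tau=h^i$. By (\ref{diff}), a flip changes the sum of $\mu_i$ by $\pm i!\,\delta_1\cdots\delta_i$, and leaves the sums of $\mu_1,\ldots,\mu_{i-1}$ unchanged. The numbers $\tau$ form a progression of ratio $2^i$ from $1$ to at least $(w/2Y)^i$. So a target that is $O(Zw^i)$ is met with an error less than $E$.

The products $\delta_1\cdots\delta_i$ of the cubes flipped at this stage add up to $O(Zw^i)$. On $[z,z+w]$ we have $\mu_{i'}^{(i)}\ll w^{i'-i}$ for $i'>i$, and $\lambda^{(i)}\ll w^{J+1-i}/z^{J+1}$. Hence the targets still to be met remain $O(Zw^{i'})$ and $O(Z(w/z)^{J+1})$, with constants depending on $J$ only.

Finally we treat $\lambda$, using the types $(d,h)$ with $J+1\le d\le d_0$. These flips do not affect $\mu_1,\ldots,\mu_J$. Since $\lambda^{(d)}(x)=(-1)^{d-1}(d-1)!\,x^{-d}$, we may take $\tau=(h/2z)^d$. For fixed $d$ these numbers form a progression of ratio $2^d$ from $(2z)^{-d}$ to at least $(w/4Yz)^d$. As $w^{d+1}\ge z$, the largest term for $d+1$ is at least $1/E$ times the smallest term for $d$. So, when all the $\tau$ are arranged in decreasing order, consecutive ratios are at most $E$. The largest $\tau$ is at least $(w/4Yz)^{J+1}$. The target is therefore met with an error less than $E(2z)^{-d_0}\le z^{-D}$. \qed\\

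\noindent {\tt Remark}. For $J=0$ we have $\lambda(x)=\log(x/z)$. The lemma then says that the product of the elements of $U_0$ can be changed by any factor $e^t$ with $|t|\le Zw/z$, up to a relative error $O(z^{-D})$.

\section{Proof of Theorem \ref{shape} and Theorem \ref{largest}}
Both results follow from a sharpening of Lemma \ref{crude}.
\begin{Lem}\label{sharp}
For highly abundant $n$ we have $B(n)=o(1/y)$.
\end{Lem}
{\it Proof}. Fix integers $j\ge5$ and $b\ge2$. We construct, in three steps, an integer $m$ that is slightly smaller than $n$ and has a small benefit.

{\bf Step 1}. Let $\ell_1<\cdots<\ell_j$ be the first $j$ primes above $x_j$. They are asymptotic to $x_j$, so each of them divides $N$ exactly $j-1$ times. By (\ref{xj}) their product exceeds $y$. Let $i$ be maximal with $N\ell_1\cdots\ell_i\le n$, so that $0\le i<j$, and put
$$M=2^{-b}N\ell_1\cdots\ell_i.$$
Let $2^a\,\|\,N$. Then $g_{a+1}(2)\le\epsilon\log2$, whence $2^{-a}\ll\epsilon$. Thus $M$ is an integer, and its defects at the prime $2$ contribute at most $2^{b-a}=o(1/y)$ to $B(M)$. Both $\epsilon\log\ell_\nu$ and $g_j(\ell_\nu)$ are asymptotic to $1/(jy)$. Therefore $B(M)=o(1/y)$.

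{\bf Step 2}. Put $r=\lfloor n/M\rfloor-1$, so that $2^b-1\le r\ll y^{1/j}$. Since $f(rM)\ge f(M)$,
$$B(rM)\le B(M)+\epsilon\log r\le(1/j+o(1))/y.$$
The number $u=\log(n/rM)$ lies between $\log(1+1/r)$ and $2/r$. Hence $y^{-1/5}\ll u\le2^{2-b}$.

{\bf Step 3}. Put $w=y^{3/4}$ and
$$I_1=[y-2w,y-w],\qquad I_2=[y+w,y+2w],\qquad I_3=(y+2w,y+3w].$$
By (\ref{bhp}) each of these intervals contains $\gg w/\log y$ primes. The primes in $I_1$ divide $rM$ exactly once, and those in $I_2\cup I_3$ do not divide it. Apply Lemma \ref{tune} to the primes in $I_2$, with $J=0$, $D=2$, $z=y+w$ and $Z=(\log y)^2$.

In $rM$, replace $|U_0|$ primes from $I_1$ by the primes of $U_0$. This increases the logarithm by at most $y^{-1/4+o(1)}$, which is less than $u$. Then replace further primes from $I_1$, one at a time, by distinct primes from $I_3$. Each replacement increases the logarithm by $\asymp w/y$. So after $O(y^{1/4})$ replacements the logarithm is within $O(w/y)$ of $\log n$. Exchanging $U_0$ for a suitable $U$, we obtain an integer $m$ with
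$$z^{-2}\le\log(n/m)\le3z^{-2}.$$

The integer $m$ arises from $rM$ by replacements $p\to q$ with $p<q$ and $p\sim q\sim y$. Each of them increases the benefit by
$$g_1(p)-g_1(q)+\epsilon\log(q/p)=(1+o(1))y^{-1}\log(q/p).$$
Hence $B(m)\le B(rM)+(1+o(1))u/y$. By (\ref{rec}),
$$B(n)-B(m)=\epsilon\log{n\over m}+\log{f(m)\over f(n)}<(1+\epsilon)\log{n\over m}\ll y^{-2}.$$
So $\limsup yB(n)\le1/j+2^{2-b}$, and $j$ and $b$ may be taken arbitrarily large. \qed\\

\noindent {\it Proof of Theorem} \ref{shape}. Fix $j$ and $0<\delta<1$. The function $g_j(x)-\epsilon\log x$ is decreasing and vanishes at $x_j$. Applying (\ref{cost}) at $x=(1\pm\delta)x_j$, we see that a defect $(p,j)$ with $|p-x_j|\ge\delta x_j$ contributes $\gg\epsilon\log x_j\gg1/y$ to $B(n)$. By Lemma \ref{sharp} there is no such defect if $n$ is large. Now use (\ref{xj}). \qed\\

\noindent {\it Proof of Theorem} \ref{largest}. The case $j=1$ of Theorem \ref{shape} and the Prime Number Theorem give $P(n)\sim\log n$. By the case $j=2$, every prime whose square divides $n$ is $O(\sqrt{\log n})$. \qed\\

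\noindent {\tt Remark}. Step 1 uses that $N$ is divisible by high powers of small primes, which fails for primorials. In fact $\limsup P(n)/\log n\ge2$ over the sparsely totient numbers \cite{MS}.

\section{Proof of Theorem \ref{count}}
Let $n$ be a record of either kind. Following \cite{MS}, let $P_1>P_2>\cdots$ be the primes dividing $n$, and let $Q_1<Q_2<\cdots$ be the primes not dividing $n$. Let $k$ be the number of indices $i$ with $P_i>Q_i$, and put $v=p_{\omega(n)}$, where $\omega(n)$ is the number of distinct prime factors of $n$. Then $Q_i\le v<P_i$ for $i\le k$. The prime factors of $n$ are obtained from the primes up to $v$ on replacing $Q_1,\ldots,Q_k$ by $P_1,\ldots,P_k$. The differences
$$d_i=P_i-Q_i\qquad(1\le i\le k)$$
are distinct positive integers.

For each $i\le k$, at least one of $(P_i,1)$ and $(Q_i,1)$ is a defect. By part 2 of Lemma \ref{defects}, both $k$ and $\omega(n)-\pi(y)$ are $O(y^{1/2}\log y)$. In particular $v\sim y$. We shall improve the bound for $k$. The idea is that many short displacements of primes can profitably be merged into a few long ones.

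\begin{Lem}\label{merge}
There is an absolute constant $C$ such that, uniformly for $y^{\theta}\le R\le y/\log y$,
$$\sum_{i\le k,\ d_i\le R}d_i\ll R(\log y)^C.$$
\end{Lem}
{\it Proof}. Put $w=10R$, $z=v+w$ and $Z=(\log y)^2$. Let $T$ be the set of primes in $[z,z+w]$ that do not divide $n$. By (\ref{bhp}) and the bound for $k$ we have $|T|\ge w/Z$. Since $\theta>1/2$, Lemma \ref{tune} applies with $J=0$ and $D=3$. Put $s=|U_0|$, so that $s\le(\log y)^{2C_0}$.

If $d_i\le R$, then $P_i\sim y$. By part 1 of Lemma \ref{defects}, only $O(\log y)$ of these indices have $P_i^2\mid n$. We discard them, and denote the remaining triples $(P_i,Q_i,d_i)$ with $d_i\le R$ by $(P'_\nu,Q'_\nu,d'_\nu)$, $1\le\nu\le L$. It suffices to show that $\sum d'_\nu\le100sR$.

Suppose not. Then $L>s$ and $\sum_{\nu>s}d'_\nu>99sR$. For $s\le l\le L$ put
$$m_l=n\,{\prod_{q\in U_0}q\over P'_1\cdots P'_s}\prod_{s<\nu\le l}{Q'_\nu\over P'_\nu},\qquad u_l=\log{m_l\over n}.$$
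We have $0<u_s\le20sR/v$ and $u_{l-1}-u_l=(1+o(1))d'_l/v$. So there is a first $l$ with $u_l\le0$. It satisfies
$$|u_l|\le2R/v,\qquad\sum_{\nu\le l}d'_\nu\le sR+(1+o(1))(20sR+2R)\le24sR.$$
Exchanging $U_0$ in $m_l$ for a suitable $U$, we obtain an integer $m$ with
$$z^{-3}\le\iota\log(m/n)\le3z^{-3}.$$
It arises from $n$ on removing $l$ primes that divide $n$ exactly once, and inserting $l$ primes that do not divide $n$.

Put $\kappa=-vg_1'(v)\sim1/y$ and $\psi(x)=g_1(x)-g_1(v)+\kappa\log(x/v)$. Then $\psi(v)=\psi'(v)=0$, and $\psi''(x)\sim y^{-3}$ for $x\sim y$. Hence $\psi(x)=(1+o(1))(x-v)^2/(2y^3)$ for $|x-v|\le20R$. In particular $\psi(Q'_\nu)\ge0$. As equally many primes were removed and inserted,
$$\log{f(m)\over f(n)}+\kappa\log{m\over n}\ge\psi(U)-\sum_{\nu\le l}\psi(P'_\nu).$$
Each $q\in U$ has $(q-v)^2\ge100R^2$, whereas $\sum_{\nu\le l}(P'_\nu-v)^2\le R\sum_{\nu\le l}d'_\nu\le24sR^2$. So the right-hand side is at least $(38-o(1))sR^2/y^3$. Since $\log(m/n)\ll y^{-3}$ and $R\to\infty$, this contradicts (\ref{rec}). \qed\\

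\noindent {\it Proof of Theorem} \ref{count}. The $d_i$ are distinct. So Lemma \ref{merge} with $R=y^{\theta}$ shows that $O(y^{\theta/2}(\log y)^{C/2})$ of them are at most $y^\theta$. By the same lemma, each range $(R/2,R]$ with $y^\theta\le R\le y/\log y$ contains $O((\log y)^C)$ of them. If $d_i>y/\log y$, then $P_i>y+y/(2\log y)$ or $Q_i<y-y/(2\log y)$. Either alternative gives a defect, and by part 1 of Lemma \ref{defects} there are $O((\log y)^2)$ such $i$. Altogether
$$k\ll y^{\theta/2}(\log y)^{C}.$$
Given $N$, the record $n$ is determined by $v$, the pairs $(P_i,Q_i)$ with $i\le k$, and the defects of level at least $2$. By part 4 of Lemma \ref{defects} there are $O(y^{1/4}(\log y)^3)$ of the latter. Since $\theta/2=21/80>1/4$, the theorem follows from the last paragraph of Section 2. \qed\\

\noindent {\tt Remark}. The proof works for any $\theta\in(1/2,1)$ for which (\ref{bhp}) holds, and gives the exponent $\theta/2$. So Theorem 2 of the preprint \cite{Li} allows any exponent above $0.26$, and the Riemann Hypothesis allows any exponent above $1/4$.

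\section{Proof of Theorem \ref{cond}}
Fix $0<\alpha<1/2$ and a level $j$, with $j=1$ in the sparsely totient case. Fix an integer $J\ge1$ with $\alpha(J+2)>1$. Put
$$D=j+J+3,\qquad C_0=C_0(J,D),\qquad C=(J+1)(C_0+2)+5,\qquad Z=\lfloor x_j^{\alpha/(3C)}\rfloor.$$
Constants in this section may depend on $\alpha$ and $j$. We assume that $p_{k+1}-p_k\ll p_k^\eta$ with $\eta\le\alpha/(6C)$. Then every subinterval of $[x_j/3,3x_j]$ of length $w\ge x_j^\alpha$ contains $\gg w/Z^{1/2}$ primes.

Call a prime $p\in[x_j/3,3x_j]$ {\it full} if $p^j\,\|\,n$, and {\it empty} if $p^{j-1}\,\|\,n$. Any other prime in this interval gives a defect of level $j+1$ or $j-1$. Since $x_{j+1}=o(x_j)$, and $x_j=o(x_{j-1})$ if $j\ge2$, part 1 of Lemma \ref{defects} shows that there are only $O(\log y)$ such primes. We show that full and empty primes cannot be mixed in many places at once.

\begin{Lem}\label{mixed}
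Let $z$ be an integer, $x_j^\alpha\le w\le x_j/Z^C$ and $[z,z+w]\subset[x_j/3,3x_j]$. Then $[z,z+w]$ does not have $J+3$ subintervals of length $w/Z^C$, with left endpoints at least $w/Z$ apart, each of which contains at least $Z^C$ full and at least $Z^C$ empty primes.
\end{Lem}
{\it Proof}. Suppose that $I_0,\ldots,I_{J+2}$ are such subintervals. Put $\xi(x)=(x-z)/w$, and let $\xi_\nu$ be the value of $\xi$ at the left endpoint of $I_\nu$.

An {\it exchange} is a function $e$ on the primes in $[z,z+w]$ with values in $\{-1,0,1\}$, such that $e(p)=1$ only for empty $p$ and $e(p)=-1$ only for full $p$. Write $\langle e,\Phi\rangle=\sum e(p)\Phi(p)$. The integer $m=n\prod p^{e(p)}$ satisfies
\begin{equation}\label{exch}
\log(m/n)=\langle e,\log\rangle,\qquad\log(f(m)/f(n))=\langle e,g_j\rangle.
\end{equation}

Let $\mu_i$ and $\lambda$ be as in Lemma \ref{tune}. Choose $\kappa$ so that the $(J+1)$st derivative of $g_j-\kappa\log$ vanishes at $z$. Let $\psi$ be $g_j-\kappa\log$ minus its Taylor polynomial of degree $J$ at $z$. Put $\rho=j(j+1)\cdots(j+J)$. Differentiating the series for $g_j$, we find that $\kappa\sim-\rho z^{-j}/J!$ and
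$$\psi^{(J+2)}(z)=(-1)^J\rho\big((j+J+1)-(J+1)+o(1)\big)z^{-j-J-2}.$$
Also $\psi^{(J+3)}\ll z^{-j-J-3}$ on $[z,z+w]$. Hence on this interval
\begin{equation}\label{taylor}
\lambda={(-1)^J\over J+1}\Big({w\over z}\Big)^{J+1}\big(\xi^{J+1}+O(w/z)\big),\qquad\psi=a\big(\xi^{J+2}+O(w/z)\big),
\end{equation}
where $a$ is a constant with $|a|\asymp w^{J+2}z^{1-D}$.

Put $K=Z^{C_0+J+4}$ and $W=2Z^{C_0}$.

\medskip
\noindent {\bf Claim}. {\it Let $\cal A$ be a set of at most $Z^{C-1}$ primes, and let each of $\Lambda_1,\ldots,\Lambda_J$ be one of the intervals $[0,W]$ and $[-W,0]$. Then there is an exchange $e$, supported on at most $K$ primes outside $\cal A$, with}
$$\langle e,1\rangle=0,\qquad\langle e,\mu_i\rangle\in\Lambda_i\quad(1\le i\le J),$$
$$z^{-D}\le\iota\langle e,\lambda\rangle\le3z^{-D},\qquad\langle e,\psi\rangle\ge z^{1-D}.$$

To prove this, reserve $K$ full and $K$ empty primes outside $\cal A$ in each $I_\nu$. Among the unreserved primes in $[z,z+w]\setminus{\cal A}$, let $T$ be the set of the empty ones or the set of the full ones, whichever is larger. Put $\varsigma=1$ in the first case and $\varsigma=-1$ in the second. Since $w\ge Z^{3C}$, we have $|T|\ge w/Z$. So Lemma \ref{tune} applies and gives a set $U_0$.

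Put $G=Z^{C_0+1}$. Define real numbers $c_0,\ldots,c_{J+2}$ by the equations
$$\varsigma\sum_{p\in U_0}\xi(p)^i+\sum_\nu c_\nu\xi_\nu^i=\begin{cases}0&\text{if }0\le i\le J+1,\\ G\,{\rm sgn}\,a&\text{if }i=J+2.\end{cases}$$
The $\xi_\nu$ lie in $[0,1]$ and are at least $1/Z$ apart. So Lagrange interpolation gives $c_\nu\ll Z^{J+2}G=K/Z$. The sum of the $c_\nu$ is an integer, so there are integers $b_\nu=c_\nu+O(1)$ with the same sum.

Let $e_0$ be equal to $\varsigma$ on $U_0$, equal to ${\rm sgn}\,b_\nu$ on $|b_\nu|$ reserved primes of the appropriate kind in each $I_\nu$, and zero elsewhere. This is an exchange, supported on at most $K$ primes. On $I_\nu$ we have $\xi=\xi_\nu+O(Z^{-C})$, and $KZ^{-C}\le1$. Therefore
$$\langle e_0,1\rangle=0,\qquad\langle e_0,\xi^i\rangle\ll1\quad(1\le i\le J+1),\qquad\langle e_0,\xi^{J+2}\rangle=G\,{\rm sgn}\,a+O(1).$$
As $Kw/z\ll1$, it follows from (\ref{taylor}) that
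$$\langle e_0,\mu_i\rangle\ll w^i\quad(1\le i\le J),\qquad\langle e_0,\lambda\rangle\ll(w/z)^{J+1},\qquad\langle e_0,\psi\rangle=|a|(G+O(1)).$$

By Lemma \ref{tune} we can replace $U_0$ by a set $U$ such that the resulting exchange $e$ has the following properties: $\langle e,\mu_i\rangle$ is within $Z^{C_0}$ of the midpoint of $\Lambda_i$, and $\langle e,\lambda\rangle$ is within $z^{-D}$ of $2\iota z^{-D}$. The replacement changes the sum of $\psi$ by $O(|a|Z^{C_0})=o(|a|G)$. So $\langle e,\psi\rangle\ge|a|\ge z^{1-D}$, and the Claim is proved.

\medskip
We apply the Claim $(2W+1)^J$ times, each time taking for $\cal A$ the union of the earlier supports. This is allowed, since $(2W+1)^JK\le Z^{C-1}$. The numbers $\langle e,\mu_i\rangle$ are integers, and we keep track of their running totals. We choose $\Lambda_i=[-W,0]$ if the current total for $\mu_i$ is non-negative, and $\Lambda_i=[0,W]$ otherwise. The vector of totals then stays in $[-W,W]^J$. Counting its initial value $0$, it must take some value twice.

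Hence there are $L\ge1$ consecutive exchanges whose sum $e^*$ satisfies $\langle e^*,\Phi\rangle=0$ for every polynomial $\Phi$ of degree at most $J$. The supports are disjoint, so $e^*$ is again an exchange. By (\ref{exch}), the corresponding integer $m$ satisfies
$$0<\iota\log{m\over n}=\iota\langle e^*,\lambda\rangle\le3Lz^{-D}$$
and
$$\log{f(m)\over f(n)}=\langle e^*,\psi\rangle+\kappa\langle e^*,\lambda\rangle\ge L(z-3)z^{-D}.$$
This contradicts (\ref{rec}). \qed\\

List the full and empty primes in increasing order. Call such a prime a {\it switch} if it lies in $[x_j/2,2x_j]$ and the next prime in the list is of the other kind. Consecutive switches are of opposite kinds.

\begin{Lem}\label{switch}
There are $O(x_j^{4\alpha/3})$ switches.
\end{Lem}
{\it Proof}. Let $V(w)$ be the largest number of switches in an interval $[z,z+w]$ with $z$ an integer. Let $x_j^\alpha\le w\le x_j/Z^C$, and consider such an interval that contains a switch. It lies in $[x_j/3,3x_j]$. Cut it into $Z^C$ cells of equal length, and call a cell heavy if it contains at least $2Z^C$ switches. A heavy cell contains at least $Z^C$ primes of each kind.

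Take a maximal family of heavy cells whose left endpoints are at least $w/Z$ apart. By Lemma \ref{mixed} it has at most $J+2$ members. So all heavy cells are covered by $J+2$ intervals of length $4w/Z$ with integral left endpoints, and
$$V(w)\le(J+2)V(4w/Z)+2Z^{2C}.$$
Starting from $w=x_j/Z^C$, a bounded number of iterations brings us to a length below $x_j^\alpha$. There we use the trivial bound $V(w)\le w+1$. It follows that $V(x_j/Z^C)\ll x_j^\alpha$. So the total number of switches is $O(Z^Cx_j^\alpha)=O(x_j^{4\alpha/3})$. \qed\\

\noindent {\it Proof of Theorem} \ref{cond}. Choose $j_0$ with $1/(2j_0+2)<\alpha$. Take $\eta$ so small that the preceding lemmas apply to all $j\le j_0$ in the highly abundant case, and to $j=1$ in the sparsely totient case. Given $N$, the defects of $n$ at such a level $j$ can be recovered from the following data:
\begin{itemize}
\item the $O(\log y)$ defects of level $j$ with $p\notin[x_j/2,2x_j]$;
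\item the $O(\log y)$ primes in $[x_j/2,2x_j]$ that are neither full nor empty, with their exponents in $n$;
\item the kind of the first remaining prime in this interval, and the switches.
\end{itemize}
By Lemma \ref{defects}, the other levels have $O(y^\alpha)$ defects in all. (In the sparsely totient case, every defect of level at least $2$ is counted in part 1 of that lemma.) By Lemma \ref{switch}, $n$ is thus determined by a list of $O(y^{4\alpha/3})$ integers of size $y^{O(1)}$. Hence $\log H(X)$ and $\log S(X)$ are $O((\log X)^{2\alpha})$. As $\alpha$ was arbitrary, the theorem follows. \qed

\subsection{The role of the hypothesis in Theorem \ref{cond}}
The hypothesis on prime gaps is used only to ensure that the set $T$ in Lemma \ref{mixed} is dense enough to contain cubes. Unconditionally we cannot exclude that, within distance $y^{1/2}$ of $y$, there is only a thin and irregular set of primes, say $y^{1/10}$ of them. We have no way to adjust products drawn from such a set. Lemma \ref{merge} avoids the difficulty by reaching out to distance $y^{\theta}$, and this is where the exponent $\theta/2$ comes from. We have not been able to prove without a hypothesis that $\log H(X)$ and $\log S(X)$ are $(\log X)^{o(1)}$.

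\end{document}
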